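\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{On the accuracy of multilocus inference in the Beta-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
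We study how well the parameter $\alpha$ of the Beta$(2-\alpha,\alpha)$-coalescent can be learned from $n$ genomes made of $L$ unlinked loci, whose genealogies are driven by the same reproduction events. Infinitely many loci determine $\alpha$ exactly. We prove that, for fixed $n$, the optimal accuracy is nevertheless only logarithmic in $L$. No estimator has an error of smaller order than $(\log L)^{-(n+1)}$, while an estimator built on the external branches of three individuals has an error of order at most $(\log L)^{-1/2}$. The same holds for the mutation rate. The lower bound is obtained by continuing the law of the data to complex parameters, and rests on a sector inequality for products of small collision matrices.
\end{abstract}

\keywords{Coalescent process, Beta-coalescent, external branch, unlinked loci, minimax lower bound, sector inequality}
\subjclass[2020]{60J90, 62M05, 62C20, 92D10}

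\maketitle

\section{Introduction}
\subsection{Motivation and main results}

A sequenced genome consists of a very large number of loci, and the mutations at each of them record something of the genealogy of the sample. One of the main uses of such data is to fit a model for this genealogy. In the classical model, Kingman's coalescent \cite{Kingman}, unlinked loci have independent genealogies. The mutation rate is then estimated from $L$ loci with an error of order $L^{-1/2}$, and it is more profitable to add loci than to add individuals (see \cite{Felsenstein}).

When a single individual can produce a sizeable part of the population, several lineages may merge at once. The genealogy at one locus is then described by a $\Lambda$-coalescent (see \cite{Pitman}, \cite{Sagitov}): among $b$ lineages, any given $k$ merge at rate $\int x^{k-2}(1-x)^{b-k}\Lambda(dx)$. The most widely used family is that of the Beta$(2-\alpha,\alpha)$-coalescents, for which $\Lambda$ is
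\[
\Lambda_\alpha(dx)=c_\alpha\, x^{1-\alpha}(1-x)^{\alpha-1}dx,\qquad c_\alpha=\frac1{\Gamma(\alpha)\Gamma(2-\alpha)},\qquad 0<\alpha<2 .
\]
For $1\le\alpha<2$ they arise from offspring distributions with tail exponent $\alpha$ (see \cite{Schweinsberg}). They have been fitted to data from many species (see \cite{EBBF}, \cite{Freund}, \cite{Arnason}). It is therefore important to know how accurately a set of genomes determines $\alpha$.

With multiple collisions, unlinked loci are no longer independent, because a large family is an event in the history of the population and is felt on every chromosome. The model for a sample $[n]=\{1,\dots,n\}$, $n\ge2$, has three layers.
\begin{itemize}
\item The \emph{reproduction events} form a Poisson process $\omega$ on $(0,\infty)\times(0,1)$ with intensity $dt\otimes x^{-2}\Lambda_\alpha(dx)$. A point $(t,x)$ is an event of size $x$ at time $t$ before the present.
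\item Given $\omega$, the \emph{genealogies} at the $L$ loci are independent. At each locus and each point $(t,x)$, every lineage takes part independently with probability $x$, and the participants merge. Each genealogy is thus a Beta$(2-\alpha,\alpha)$-coalescent.
\item \emph{Mutations} fall on the branches at rate $\theta>0$. The data give, for each locus and each nonempty $B\subsetneq[n]$, the number of mutations carried exactly by the individuals of $B$.
\end{itemize}
This is the haploid form of the usual model for unlinked loci (see \cite{BBE}, \cite{Koskela}). The data are the complete sequences under the infinite sites model, with known ancestral states. We write $P^L_{\alpha,\theta}$ for their law.

Much is known for a single locus when $n\to\infty$ and $1<\alpha<2$. External branches play a central role there, as they have done in tests of neutrality since \cite{FuLi}.
\begin{itemize}
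\item Dhersin, Freund, Siri-J\'egousse and Yuan \cite{DFSY} proved that the length $T^{(n)}$ of an external branch satisfies $\P(n^{\alpha-1}T^{(n)}>t)\to(1+t/(\alpha\Gamma(\alpha)))^{-\alpha/(\alpha-1)}$.
\item The proportion of mutations which lie on external branches tends to $2-\alpha$ (see \cite{BBS}, \cite{BBL}). The relative fluctuations of the total and external lengths are negative powers of $n$ (see \cite{Kersting}, \cite{DKW}).
\end{itemize}
Less is known when the number of loci grows, or about the limits of inference.
\begin{itemize}
\item Loci remain correlated at arbitrarily large recombination rates (see \cite{BBE}). In diploid populations, the law of a genealogy given the pedigree keeps track of the large reproduction events (see \cite{DFBW}, \cite{ABFW}). Multilocus tests have been assessed by simulation in \cite{Koskela}.
\item Nonparametric Bayesian inference of $\Lambda$ from contemporaneous data at one locus is inconsistent (see \cite{KJS}). For Kingman's coalescent with an unknown history of population sizes, lower bounds are proved in \cite{TS} and \cite{KMRR}. In these results the unknown ranges over a class of measures or functions.
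\end{itemize}
To our knowledge, no bound in either direction was available for the error on the single number $\alpha$ as $L\to\infty$. Treating the loci as independent suggests an error of order $L^{-1/2}$. A polynomial rate also seems plausible when the dependence is taken into account. Indeed, infinitely many loci reveal every reproduction event, and the events of any time interval, however short, determine $\alpha$ (Remark~\ref{rem:infinite}).

We show that no polynomial rate can be reached. Let $(\alpha,\theta)$ range over a compact rectangle, and let $C$ depend only on this rectangle and on $n$. We have the following results.
\begin{itemize}
\item For all $L\ge3$ (Theorem~\ref{th:main}),
\[
\dtv\big(P^L_{\alpha,\theta},P^L_{\alpha',\theta'}\big)\le C\Big(\big(|\alpha-\alpha'|+|\theta-\theta'|\big)(\log L)^{n+1}+\frac1L\Big).
\]
\item Consequently, no estimator of $\alpha$ has an error $o((\log L)^{-(n+1)})$ on a set of values of $\alpha$ of positive measure, even if $\theta$ is known. The same is true with $\alpha$ and $\theta$ exchanged (Corollary~\ref{cor:lower}).
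\item For $n\ge3$, the mutations on the external branches of three individuals give explicit estimators of $\alpha$ and $\theta$ with errors $O_\P((\log L)^{-1/2})$. If $\theta$ is known, two individuals suffice (Corollary~\ref{cor:upper}).
\end{itemize}
So a fixed sample of genomes is worth a power of $\log L$ independent observations. The lower bound applies to every method, including full likelihood, and it also holds in the diploid model (Remark~\ref{rem:diploid}). Compared with Kingman's coalescent, the roles of loci and individuals are reversed: for $1<\alpha<2$, the accuracy on $\alpha$ is polynomial in $n$ at one locus, and logarithmic in $L$ for fixed $n$. We do not determine the optimal power of $\log L$, and we do not treat linked loci.

The upper bound uses the longest external branches in the genome. They reach back a time of order $\log L$, over which the reproduction events average out. For the lower bound, the laws of $\omega$ cannot be compared, since they are mutually singular. We first observe that the data depend on $\omega$, up to a negligible error, through a vector of dimension $d=O((\log L)^{n-1})$. This is not enough in itself, because even one number could encode $\alpha$. We then show that the probability of any event concerning the data extends to complex parameters, where it is at most $\exp(Cd\log L)$. As it is at most $1$ for real parameters, a classical argument of Bernstein type bounds its derivative.

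The complex bound comes from a sector inequality for a random walk on a matrix group. Such inequalities are known for centred walks (see \cite{Mathieu}, \cite{Dungey}). Our walk is not centred, and the inequality holds because it has jumps on all scales. Its proof uses the nilpotent approximation of \cite{RS} and \cite{NSW}, and a rank argument from control theory (see \cite{SJ}). These tools are proved below in the form we need.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects notation and elementary facts. In Section~\ref{sec:ext} we study the longest external branches and construct the estimators. Section~\ref{sec:sector} contains the sector inequality and can be read independently. The lower bound is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We fix $n\ge2$ and a rectangle $\cp=J\times\Theta$, where $J\subset(0,2)$ and $\Theta\subset(0,\infty)$ are compact intervals of positive length. Outside Section~\ref{sec:sector}, constants $c,C>0$ depend only on $n$ and $\cp$. They may change from line to line. We write $X_k=O_\P(a_k)$ if
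\[
\lim_{y\to\infty}\ \limsup_{k\to\infty}\ \sup_{(\alpha,\theta)\in\cp}\P(|X_k|>ya_k)=0 .
\]
Probability and expectation given $\omega$ are denoted by $\P_\omega$ and $\E_\omega$.

An event of size $x$ causes no collision among $b$ lineages with probability
\[
p_b(x)=(1-x)^b+bx(1-x)^{b-1}.
\]
This decreases with $b$, and $1-p_b(x)\le\binom b2x^2$. Put
\[
\xi^{(b)}_t=-\sum_{(s,x)\in\omega,\ s\le t}\log p_b(x),\qquad
\gamma_b(\alpha)=-\int_0^1\log p_b(x)\,x^{-2}\Lambda_\alpha(dx).
\]
Given $\omega$, $b$ lineages present at time $s$ undergo no collision during $(s,t]$ with probability $\exp(-\xi^{(b)}_t+\xi^{(b)}_s)$. The function $-\log p_b(x)$ is $O(x^2)$ near $0$ and $O(|\log(1-x)|)$ near $1$. Hence $\xi^{(b)}$ is a subordinator with mean $\gamma_bt$ and variance at most $Ct$.

\begin{lem}\label{lem:gamma}
On $(0,2)$, the functions $\gamma_2$ and $\gamma_3$ are smooth, and $\gamma_2'<0$, $(\gamma_3/\gamma_2)'>0$ and $\gamma_3<3\gamma_2$.
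\end{lem}

\begin{proof}
The probability measure $\Lambda_\alpha$ is proportional to $e^{(\alpha-1)\ell(x)}dx$, where $\ell(x)=\log((1-x)/x)$ is strictly decreasing. In this exponential family, the derivative in $\alpha$ of a mean is the covariance with $\ell$. Now $\gamma_2$ is the mean of the strictly increasing function $w(x)=-x^{-2}\log(1-x^2)$, so $\gamma_2'<0$.

The ratio $\gamma_3/\gamma_2$ is the mean of $r=\log p_3/\log p_2$ under the probability measure proportional to $w\Lambda_\alpha$. Both logarithms vanish at $0$. Since $p_3(x)=(1-x)^2(1+2x)$, the ratio of their derivatives is $3(1+x)/(1+2x)$, which decreases strictly from $3$. Hence so does $r$, and the other two claims follow.
\end{proof}

\begin{rem}\label{rem:infinite}
Let $\tau$ be the coalescence time of individuals $1$ and $2$ at a locus. Given $\omega$, their numbers of differences at the various loci are i.i.d., with generating function $\E_\omega[e^{-2\theta(1-z)\tau}]$. An infinite sequence of loci therefore determines the conditional law of $\theta\tau$. As $\P_\omega(\tau>t)=\exp(-\xi^{(2)}_t)$, it determines $(\theta t,x)$ for every $(t,x)\in\omega$. The number of points with $\theta t\le s$ and size larger than $x$ is almost surely equivalent to $sc_\alpha x^{-\alpha}/(\alpha\theta)$ as $x\to0$. So $\alpha$ and $\theta$ are determined too.
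\end{rem}

We shall use two classical facts. First, the laws of two Poisson processes with integrable intensities $\mu,\mu'$ have Hellinger affinity $\exp(-\frac12\int(\sqrt\mu-\sqrt{\mu'})^2)$. Their total variation distance thus satisfies
\begin{equation}\label{eq:hell}
\dtv\le\Big(\int(\sqrt\mu-\sqrt{\mu'})^2\Big)^{1/2}.
\end{equation}
The second is an inequality of Bernstein type.

\begin{lem}\label{lem:bern}
Let $G$ be holomorphic near the disc $|z|\le r$, and let $B\ge1$. If $|G|\le e^B$ on this disc and $|G|\le1$ on $[-r,r]$, then $|G'(0)|\le6B/r$.
\end{lem}

\begin{proof}
We may take $r=1$. On the upper half-disc, $h(z)=\frac2\pi\arg\frac{1+z}{1-z}$ is bounded and harmonic. It equals $0$ on the diameter and $1$ on the arc, so $\log|G|\le Bh$ by the maximum principle. Moreover $h(z)\le2|z|$ for $|z|\le1/2$. The lower half-disc is treated in the same way. Hence $|G|\le e$ on the circle $|z|=1/(2B)$, and Cauchy's estimate gives $|G'(0)|\le2eB$.
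\end{proof}

\section{The longest external branches of a genome}\label{sec:ext}

Let $b\in\{2,3\}$ with $b\le n$, and consider the tree spanned by the individuals $1,\dots,b$ at locus $l$. The mutations on the external branch of $i$ are those carried by $i$ and by no other of these $b$ individuals. Their number $S^{(b)}_{l,i}$ is a function of the data. Put
\[
Z_b=\max_{l\le L}\ \min_{i\le b}S^{(b)}_{l,i},\qquad \kappa_b=b\log\Big(1+\frac{\gamma_b(\alpha)}{b\theta}\Big).
\]

\begin{theo}\label{th:ext}
As $L\to\infty$, we have $Z_b=\kappa_b^{-1}\log L+O_\P(\sqrt{\log L})$.
\end{theo}

Set $\hat u_b=b(L^{1/(bZ_b)}-1)$, with $\hat u_b=1$ if $Z_b=0$. The theorem gives
\[
\hat u_b=\gamma_b(\alpha)/\theta+O_\P((\log L)^{-1/2}).
\]
By Lemma~\ref{lem:gamma}, the derivatives of $\gamma_2$ and $\gamma_3/\gamma_2$ are bounded away from $0$ on $J$. We obtain the following estimators.

\begin{cor}\label{cor:upper}
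For $n\ge3$, let $\hat\alpha$ be the point of $J$ where $\gamma_3/\gamma_2$ is closest to $\hat u_3/\hat u_2$, and let $\hat\theta=\gamma_2(\hat\alpha)/\hat u_2$. Then
\[
|\hat\alpha-\alpha|+|\hat\theta-\theta|=O_\P\big((\log L)^{-1/2}\big).
\]
If $n\ge2$ and $\theta$ is known, the point of $J$ where $\gamma_2$ is closest to $\theta\hat u_2$ estimates $\alpha$ with the same accuracy.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
Let $Q_k=\P_\omega(\min_{i\le b}S^{(b)}_{1,i}\ge k)$. The loci are independent given $\omega$, so
\[
\P_\omega(Z_b\ge k)\le LQ_k,\qquad \P_\omega(Z_b<k)\le e^{-LQ_k}.
\]
Let $k_\pm$ be the integer part of $\kappa_b^{-1}\log L\pm y\sqrt{\log L}$. Lemma~\ref{lem:Q} below gives
\[
\log(LQ_{k_\pm})=\mp\kappa_b\,y\sqrt{\log L}+O_\P(\sqrt{\log L}),
\]
where the bounds implicit in the last term do not depend on $y$. Hence the upper limit of $\P(Z_b\notin[k_-,k_+))$ as $L\to\infty$ tends to $0$ as $y\to\infty$, uniformly on $\cp$.
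\end{proof}

\begin{lem}\label{lem:Q}
As $k\to\infty$, we have $\log Q_k=-\kappa_bk+O_\P(\sqrt k)$.
\end{lem}

\begin{proof}
Let $\eta=k^{-1/2}$ and
\[
\Delta=\max_{j=2,3}\ \sup_{t\ge0}\big(|\xi^{(j)}_t-\gamma_jt|-\eta t\big).
\]
If $\Delta>y$, then for some $j$ and some $i\ge0$ the martingale $\xi^{(j)}_t-\gamma_jt$ exceeds $2^{i-1}y$ in absolute value before time $2^iy/\eta$. Doob's inequality and a sum over $i$ give $\P(\Delta>y)\le C/(\eta y)$. Thus $\Delta=O_\P(\sqrt k)$.

\smallskip\noindent
\textbf{Lower bound.} Let $t=bk/(\gamma_b+b\theta)$, so that $\theta t/k=e^{-\kappa_b/b}$. Consider the event that no collision occurs up to time $t$, and that each of the $b$ lineages receives exactly $k$ mutations during $[0,t]$. Stirling's formula gives
\[
Q_k\ge e^{-\xi^{(b)}_t}\Big(e^{-\theta t}\frac{(\theta t)^k}{k!}\Big)^b
\ge c\,k^{-b/2}\exp\big(-\Delta-\eta t-\kappa_bk\big).
\]

\smallskip\noindent
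\textbf{Upper bound.} Let $W$ be the total external length of the tree of $b$ individuals. We claim that for $u\ge0$,
\begin{equation}\label{eq:W}
\P_\omega(W>u)\le C(1+u)\exp\big(3\Delta+3\eta u-\gamma_bu/b\big).
\end{equation}
For $b=2$ the left-hand side is $\exp(-\xi^{(2)}_{u/2})$, and the claim is clear. For $b=3$ we have $W=2\tau+\tau'$, where $\tau$ and $\tau'$ are the times of the first and last collisions. If $\tau'>t$, then individual $1$ is separated from $2$ or from $3$ at time $t$. So, for $0\le s\le t\le u$,
\[
\P_\omega(\tau>s,\ \tau'>t)\le2\exp\big(-\xi^{(3)}_s-\xi^{(2)}_t+\xi^{(2)}_s\big)
\le2\exp\Big(3\Delta+3\eta u-\frac{\gamma_3}3(2s+t)\Big),
\]
where we used $\gamma_2\ge\gamma_3/3$. Suppose that $W>u$. Either $\tau>u/3$, and we take $s=t=u/3$. Or $\tau\in(j,j+1]$ for an integer $0\le j<u/3$, and we take $s=j$ and $t=\max(j,u-2j-2)$. In each case $\tau>s$, $\tau'>t$ and $2s+t\ge u-2$. This proves \eqref{eq:W}.

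Let $a=\gamma_b/b-4\eta$, which is positive for large $k$. By \eqref{eq:W}, $\E_\omega[e^{aW}]\le Cke^{3\Delta}$. Given $\omega$ and the tree, $\sum_iS^{(b)}_{1,i}$ is Poisson with mean $\theta W$. Markov's inequality therefore gives
\[
Q_k\le(1+a/\theta)^{-bk}\,\E_\omega[e^{aW}]\le\exp\big(-\kappa_bk+3\Delta+C\sqrt k\big).\qedhere
\]
\end{proof}

\section{A result on products of small collision matrices}\label{sec:sector}

In this section, $x\mapsto g(x)\in GL_N(\R)$ is a real-analytic curve defined near $0$, with
\[
g(x)=I+O(x^2).
\]
In the application it will be the transition matrix of an event of size $x$. Let $R$ be a strongly continuous unitary representation of $GL_N(\R)$ on a complex Hilbert space, and let $f$ be a unit vector. For $h\in GL_N(\R)$ put
\[
\rho(h)=\|R(h)f-f\|,\qquad \iota(h)=\im\langle R(h)f,f\rangle .
\]
We have $\rho(h^{-1})=\rho(h)$, $\rho(hh')\le\rho(h)+\rho(h')$, and
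\begin{equation}\label{eq:form}
\langle(R(h)-I)f,f\rangle=-\tfrac12\rho(h)^2+i\,\iota(h).
\end{equation}
In general $\iota$ is only bounded by $\rho$. The next theorem says that, after integration over all scales, it is controlled by $\rho^2$. Here constants depend only on $g$ and $J$. It is essential that they do not depend on $R$ or $f$.

\begin{theo}\label{th:sector}
There exist $y_0>0$ and $C$ such that, for all $\alpha\in J$ and $0<x_*<x_0\le y_0$,
\[
\int_{x_*}^{x_0}|\iota(g(x))|\,\frac{dx}{x^{1+\alpha}}\le C\int_{x_*}^{x_0}\rho(g(x))^2\,\frac{dx}{x^{1+\alpha}}+Cx_0^{-\alpha}.
\]
\end{theo}

\begin{proof}
For every $h$,
\[
|\iota(h^2)-2\iota(h)|=\big|\im\langle(R(h)-I)f,(R(h^{-1})-I)f\rangle\big|\le\rho(h)^2 .
\]
Fix $x\in[x_*,x_0]$. Put $z_j=2^{1+j/2}x$, and let $K$ be the smallest integer $j\ge0$ with $z_j>x_0$. Then $2^{-K}\le4x^2/x_0^2$. Iterating the last inequality and using $|\iota|\le1$, we get
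\[
|\iota(g(x))|\le2^{-K}+\sum_{j<K}2^{-j}\rho\big(g(x)^{2^j}\big)^2 .
\]
We apply Lemma~\ref{lem:ball} below to the term of index $j$, with $y=z_j$. For $j<K$ the intervals $[z_j/2,z_j]$ lie in $[x,x_0]$, and each point belongs to at most three of them. Since $2^{-j}=4x^2/z_j^2$, this gives
\[
|\iota(g(x))|\le\frac{4x^2}{x_0^2}+Cx^2\int_x^{x_0}\rho(g(u))^2\,\frac{du}{u^3}.
\]
It remains to integrate against $x^{-1-\alpha}dx$ and to use $\int_0^ux^{1-\alpha}dx=u^{2-\alpha}/(2-\alpha)$.
\end{proof}

\begin{lem}\label{lem:ball}
There exist $y_0>0$ and $C$ such that, for $0<y\le y_0$, $x>0$ and every integer $k\ge1$ with $kx^2\le y^2$,
\[
\rho\big(g(x)^k\big)^2\le C\int_{1/2}^1\rho(g(sy))^2\,ds .
\]
\end{lem}

\begin{proof}
The idea is to write $g(x)^k$, in many ways, as a product of boundedly many matrices $g(sy)^{\pm1}$.

\smallskip\noindent
\textbf{Rescaling.} Write $X(x)=\log g(x)=\sum_{j\ge2}x^jX_j$. Give $X_j$ the weight $j$, and give an iterated bracket of the $X_j$ the sum of the weights of its entries. Let $\g_w$ be the span of the $X_j$ and their iterated brackets of weight at most $w$. Then $\g_1=\{0\}$ and $[\g_v,\g_w]\subset\g_{v+w}$. The union $\g$ of these spaces is a finite-dimensional Lie algebra, which we may assume to be nonzero.

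Choose subspaces $H_w$ with $\g_w=\g_{w-1}\oplus H_w$. Only finitely many are nonzero. Let $\delta_y$ act on $H_w$ as multiplication by $y^w$. The bracket
\[
[A,B]_y=\delta_y^{-1}[\delta_yA,\delta_yB]
\]
is polynomial in $y$. Its value $[\cdot,\cdot]_0$ at $y=0$ is a Lie bracket which maps $H_v\times H_w$ into $H_{v+w}$, so it is nilpotent.

Let $\bar X_j$ be the component of $X_j$ in $H_j$. It is the limit of $y^j\delta_y^{-1}X_j$ as $y\to0$. Hence the component in $H_w$ of an iterated bracket of weight $w$ is the same iterated bracket of the $\bar X_j$, computed with $[\cdot,\cdot]_0$. These components span $H_w$. Therefore the $\bar X_j$ generate $(\g,[\cdot,\cdot]_0)$.

For $s\in[0,1]$, for $A,B$ in a bounded subset of $\g$ and for small $y>0$, put
\[
\beta_y(s)=\delta_y^{-1}X(sy),\qquad A*_yB=\delta_y^{-1}\log\big(e^{\delta_yA}e^{\delta_yB}\big).
\]
Both maps extend analytically to $y=0$, jointly in all variables. For the first, this follows from $X_j\in\g_j$, and we get
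\begin{equation}\label{eq:beta}
\beta_0(s)=\sum_js^j\bar X_j,\qquad |\beta_y(s)|\le Cs^2 .
\end{equation}
For the second, $\log(e^{\delta_yA}e^{\delta_yB})$ is analytic in $(A,B,y)$. By the Baker--Campbell--Hausdorff formula, its component in $H_w$ is divisible by $y^w$. The same formula shows that $(\g,*_0)$ is the simply connected nilpotent Lie group with Lie algebra $(\g,[\cdot,\cdot]_0)$, in exponential coordinates.

\smallskip\noindent
\textbf{A product of full rank.} For $K\ge1$ and $s\in(1/2,1)^K$, let
\[
\Psi_y(s)=\beta_y(s_1)*_y\cdots*_y\beta_y(s_K).
\]
We claim that $\Psi_0$ is a submersion at some point, for some $K$. In this step all products, brackets and adjoint actions refer to the group $(\g,*_0)$. Tangent vectors are carried to the identity by right translation.

Let $u(t)$ be the velocity of the curve $\beta_0$ at $t$. It equals $\beta_0'(t)$ modulo $[\g,\g]_0$. The partial derivative of $\Psi_0$ in $s_i$ is $\Ad(\beta_0(s_1)\cdots\beta_0(s_{i-1}))u(s_i)$. Choose $K$ and $s^\circ$ so that the rank is maximal, and let $\mathfrak u$ be the image of the differential there. Let $\mathfrak v$ be the span of the vectors $\Ad(h)u(t)$, where $t\in(1/2,1)$ and $h$ is a finite, possibly empty, product of elements $\beta_0(t')$ with $t'\in(1/2,1)$. Appending factors on the right does not change the first $K$ partial derivatives and cannot increase the rank. Hence $\Ad(\Psi_0(s^\circ))\mathfrak v\subset\mathfrak u$.

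The space $\mathfrak v$ is stable under the unipotent maps $\Ad(\beta_0(t))$, and therefore under their logarithms $\ad\beta_0(t)$. By \eqref{eq:beta} it is stable under every $\ad\bar X_j$, so it is an ideal. The vectors $\beta_0'(t)$ span the same space as the $\bar X_j$, so $\mathfrak v+[\g,\g]_0=\g$. The nilpotent algebra $\g/\mathfrak v$ thus equals its derived algebra, and must be zero. Hence $\mathfrak u=\g$, as claimed.

\smallskip\noindent
\textbf{Averaging.} Complete $\Psi_0$ by some of the coordinates $s_i$ to a local diffeomorphism at $s^\circ$, and apply the inverse function theorem with $y$ as a parameter. We obtain $y_0,r>0$ with the following property. For $y\le y_0$, the image under $\Psi_y$ of Lebesgue measure on $(1/2,1)^K$ dominates a fixed positive multiple of Lebesgue measure on the ball $\mathcal B_{2r}$ of centre $\Psi_0(s^\circ)$ and radius $2r$. Since $e^{\delta_y\Psi_y(s)}=g(s_1y)\cdots g(s_Ky)$, the subadditivity of $\rho$ gives
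\begin{equation}\label{eq:avg}
\int_{\mathcal B_{2r}}\rho\big(e^{\delta_yA}\big)^2dA\le C\int_{1/2}^1\rho(g(sy))^2ds .
\end{equation}
We have $0*_yA=A$. So, after decreasing $y_0$ if necessary, there is $r'>0$ such that for $|Z|\le r'$ and $y\le y_0$ the map $A\mapsto Z*_yA$ sends the concentric ball $\mathcal B_r$ injectively into $\mathcal B_{2r}$, with Jacobian at least $1/2$. Moreover,
\[
\rho\big(e^{\delta_yZ}\big)\le\rho\big(e^{\delta_y(Z*_yA)}\big)+\rho\big(e^{\delta_yA}\big).
\]
Squaring and averaging over $A\in\mathcal B_r$, we see that $\rho(e^{\delta_yZ})^2$ is at most a constant times the right-hand side of \eqref{eq:avg}.

Finally, $g(x)^k=e^{\delta_yZ}$ with $Z=k\beta_y(x/y)$, and $|Z|\le Ckx^2/y^2\le C$ by \eqref{eq:beta}. For a fixed integer $q$ we have $|Z/q|\le r'$, and $\rho(e^{\delta_yZ})\le q\,\rho(e^{\delta_yZ/q})$. The lemma follows.
\end{proof}

\section{The information carried by many loci}\label{sec:main}

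We can now prove the main result. We write $\lambda=(\alpha,\theta)$.

\begin{theo}\label{th:main}
For every $n\ge2$ there is a constant $C$ such that, for all $L\ge3$ and $\lambda,\lambda'\in\cp$,
\[
\dtv\big(P^L_\lambda,P^L_{\lambda'}\big)\le C\Big(|\lambda-\lambda'|(\log L)^{n+1}+\frac1L\Big).
\]
\end{theo}

\begin{cor}\label{cor:lower}
For every $\theta\in\Theta$, $L\ge3$, $\varepsilon>0$ and every estimator $\hat\alpha$, which may depend on $\theta$,
\[
\int_JP^L_{\alpha,\theta}\big(|\hat\alpha-\alpha|\le\varepsilon\big)\,d\alpha\le C\Big(\sqrt{\varepsilon(\log L)^{n+1}}+\frac1L\Big).
\]
The same bound holds for estimators of $\theta$ when $\alpha$ is known.
\end{cor}

\begin{proof}
Let $\ell=(\log L)^{n+1}$. We may assume that $\varepsilon\ell\le1$. Cut $J$ into at most $1+|J|/\eta$ intervals of length at most $\eta=\sqrt{\varepsilon/\ell}$. On each of them, replace $P^L_{\alpha,\theta}$ by its value at the left endpoint. By Theorem~\ref{th:main}, the total error is at most $C(\eta\ell+1/L)$. For a fixed law $P$, Fubini's theorem gives $\int P(|\hat\alpha-\alpha|\le\varepsilon)\,d\alpha\le2\varepsilon$. The integral is thus at most $C(\eta\ell+1/L)+2\varepsilon(1+|J|/\eta)$, which gives the bound. The proof for $\theta$ is identical.
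\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $L$ is large. Multiplying all times by $\theta$ does not change the data. So from now on the mutation rate is $1$, and $\omega$ has intensity $\nu_\lambda(x)\,dt\,dx$, where
\[
\nu_\lambda(x)=\theta^{-1}c_\alpha\,x^{-1-\alpha}(1-x)^{\alpha-1}.
\]
This expression is holomorphic in $\lambda\in\C\times(\C\setminus\{0\})$.

\smallskip\noindent
\textbf{Enlarging the data.} Let $\cs$ be the finite set of sequences of partitions of $[n]$ which start with the partition into singletons, each term being strictly coarser than the previous one. At a given locus, let $Y(t)=(\sigma,k_2,\dots,k_n)$, where $\sigma\in\cs$ lists the partitions visited up to time $t$, and $k_b$ counts the mutations which occurred up to time $t$ while there were $b$ lineages. This process takes its values in $\cy=\cs\times\{0,1,\dots\}^{n-1}$. It is constant after the last collision. Let $q_\omega$ be the law of $Y(\infty)$ given $\omega$.

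The data at the locus are obtained from $Y(\infty)$ by placing each mutation on a uniformly chosen block of the corresponding partition. This operation depends neither on $\omega$ nor on $\lambda$. It is therefore enough to bound $|F(\lambda)-F(\lambda')|$, uniformly over functions $\varphi:\cy^L\to[0,1]$, where
\[
F(\lambda)=\E_\lambda\Big[\int\varphi\,dq_\omega^{\otimes L}\Big].
\]

An event of size $x$ changes $\sigma$ according to a stochastic matrix $M(x)$ indexed by $\cs$. We shall use the following properties.
\begin{itemize}
\item The entries of $M(x)$ are polynomials in $x$, and $M(x)=I+O(x^2)$.
\item If $\cs$ is ordered by length, then $M(x)$ is triangular, with diagonal entries in $[p_n(x),1]$.
\end{itemize}

\smallskip\noindent
\textbf{Reduction to finite dimension.} For a constant $A$ to be chosen, put
\[
T=A\log L,\qquad x_*=L^{-A},\qquad m=\lceil2nT+2\log L\rceil .
\]
Let $\cy_m\subset\cy$ be the set of states with $k_2+\dots+k_n\le m$, and let $d=|\cy_m|$. Then
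\begin{equation}\label{eq:d}
m\le d\le C(\log L)^{n-1}.
\end{equation}
We identify row vectors of $\R^d$ with signed measures on $\cy_m$. For a matrix $h$ indexed by $\cs$, let $\tilde h$ be the $d\times d$ matrix which acts as $h$ on $\sigma$ and leaves the counts unchanged.

Let $D$ be the generator of the mutations on $\cy_m$. When there are $b\ge2$ lineages, $k_b$ increases by one at rate $b$, and the process is killed when it leaves $\cy_m$. The matrices $e^{tD}$ are substochastic, and $\operatorname{tr}D\ge-nd$. List the points of $\omega$ in $(0,T]\times[x_*,1)$ as $(t_1,x_1),\dots,(t_r,x_r)$, in increasing order of time, and put
\[
\mathbf M=e^{t_1D}\tilde M(x_1)\,e^{(t_2-t_1)D}\tilde M(x_2)\cdots\tilde M(x_r)\,e^{(T-t_r)D}.
\]
Let $v_0$ be the unit mass at $Y(0)$, and let $Y'$ be the version of $Y$ which ignores the events of size less than $x_*$. Then $v_0\mathbf M$ is the restriction to $\cy_m$ of the law of $Y'(T)$ given $\omega$.

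We have $Y'(T)=Y(\infty)\in\cy_m$ unless one of three things happens.
\beg{itemize}
\item The last collision occurs after time $T$. Since each pair merges at rate $1/\theta$, this has probability at most $ne^{-T/\theta}$.
\item An event of size less than $x_*$ causes a collision before time $T$. This has probability at most $\binom n2T\int_0^{x_*}x^2\nu_\lambda(x)dx\le CTx_*^{2-\alpha}$.
\item More than $m$ mutations occur before time $T$. By comparison with a Poisson variable of mean $nT$, this has probability at most $e^{-m+(e-1)nT}\le L^{-2}$.
\end{itemize}
For $A$ large enough, depending only on $\cp$, it follows that $\E_\lambda\|q_\omega-v_0\mathbf M\|_1\le CL^{-2}$.

We now smooth the initial condition. Let $U$ be independent of $\omega$ and uniform on the cube $v_0+[0,1/(dL^2)]^d$, and let $u$ be its density. Then $\|U\mathbf M-v_0\mathbf M\|_1\le L^{-2}$. Define
\[
\Phi(v)=\int\varphi\,d\big(v/\|v\|_1\big)^{\otimes L}\quad\text{if }v\in[0,\infty)^d\text{ and }0<\|v\|_1\le2,
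\]
and $\Phi(v)=0$ for all other $v\in\R^d$. For $v$ of the first kind and any probability $q$ on $\cy$,
\[
\Big|\Phi(v)-\int\varphi\,dq^{\otimes L}\Big|\le L\,\dtv\big(v/\|v\|_1,q\big)\le L\|v-q\|_1 .
\]
The vector $U\mathbf M$ is of this kind. Hence
\begin{equation}\label{eq:approx}
\big|F(\lambda)-\E_\lambda[\Phi(U\mathbf M)]\big|\le C/L,\qquad\lambda\in\cp .
\end{equation}
We also note that, in $L^2(\R^d)$,
\begin{equation}\label{eq:norms}
\|u\|\,\|\Phi\|\le(dL^2)^{d/2}\,2^{d/2}\le e^{Cd\log L}.
\end{equation}

\smallskip\noindent
\textbf{Large events.} Let $x_0=d^{-1/2}$. For large $L$ we have $x_*<x_0\le\min(y_0,1/2)$, where $y_0$ is given by Theorem~\ref{th:sector} for the curve $g=M$. Call an event in $(0,T]$ \emph{small} if its size is in $[x_*,x_0]$, and \emph{large} if its size exceeds $x_0$. Let $\omega^+$ be the set of large events. It is independent of the small ones. For $\lambda\in\cp$,
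\[
\int_{x_0}^1\big|\nabla_\lambda\sqrt{\nu_\lambda(x)}\big|^2dx\le C\int_{x_0}^1\Big(1+\log^2\frac{1-x}x\Big)\nu_\lambda(x)\,dx\le Cx_0^{-2}=Cd .
\]
By \eqref{eq:hell}, the laws of $\omega^+$ under $\lambda$ and $\lambda'$ are at total variation distance at most $C|\lambda-\lambda'|\sqrt{Td}$.

Let $G(\lambda)=G(\lambda;\omega^+)\in[0,1]$ be the expectation of $\Phi(U\mathbf M)$ when $\omega^+$ is kept fixed and the small events have intensity $\nu_\lambda$. With \eqref{eq:approx}, we obtain
\begin{equation}\label{eq:split}
|F(\lambda)-F(\lambda')|\le\E_\lambda\big|G(\lambda;\omega^+)-G(\lambda';\omega^+)\big|+C|\lambda-\lambda'|\sqrt{Td}+C/L .
\end{equation}

\smallskip\noindent
\textbf{Small events.} On the complex Hilbert space $L^2(\R^d)$, define
\[
S(t)f(v)=f(ve^{tD}),\qquad K_xf(v)=f(v\tilde M(x)),\qquad
\cj_\lambda f=\int_{x_*}^{x_0}(K_xf-f)\,\nu_\lambda(x)\,dx .
\]
A change of variables gives
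\begin{equation}\label{eq:jac}
\|S(t)\|\le e^{ndt/2},\qquad \|K_x\|=\big(\det\tilde M(x)\big)^{-1/2}\le p_n(x)^{-d/2}.
\end{equation}
The operator $\cj_\lambda$ is bounded and depends holomorphically on $\lambda$. Let $\mathcal D$ be the generator of the strongly continuous semigroup $S$. Then $\mathcal D+\cj_\lambda$ generates a semigroup $V_\lambda$, given by the Dyson--Phillips series (see \cite[Section III.1]{EN})
\[
V_\lambda(t)=e^{-t\int_{x_*}^{x_0}\nu_\lambda}\sum_{j\ge0}\int S(s_1)K_{z_1}S(s_2-s_1)\cdots K_{z_j}S(t-s_j)\prod_{i=1}^j\nu_\lambda(z_i)\,dz_i\,ds_i .
\]
The integral is over $0<s_1<\dots<s_j<t$ and $z_1,\dots,z_j\in[x_*,x_0]$. The series converges in norm, locally uniformly in $\lambda$, so $V_\lambda(t)$ is holomorphic in $\lambda$.

For real $\lambda$ near $\cp$, the series is the expectation over the small events of a time interval of length $t$. Hence, if $\omega^+$ consists of $(t_1^+,x_1^+),\dots,(t_j^+,x_j^+)$ in increasing order of time,
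\begin{equation}\label{eq:G}
G(\lambda)=\int_{\R^d}u(v)\,\Big(V_\lambda(t_1^+)K_{x_1^+}V_\lambda(t_2^+-t_1^+)\cdots K_{x_j^+}V_\lambda(T-t_j^+)\Phi\Big)(v)\,dv .
\end{equation}
This formula extends $G$ holomorphically to complex $\lambda$.

Let $\lambda\in\C^2$ be within distance $c/\log L$ of $\cp$, with $c$ as in Lemma~\ref{lem:diss} below. That lemma and \eqref{eq:jac} give $\re\langle(\mathcal D+\cj_\lambda)f,f\rangle\le Cd\|f\|^2$ on the domain of $\mathcal D$. Differentiating $\|V_\lambda(t)f\|^2$ then shows that $\|V_\lambda(t)\|\le e^{Cdt}$. By \eqref{eq:norms}, \eqref{eq:jac} and \eqref{eq:G},
\[
|G(\lambda)|\le\exp\big(Cd(\log L+\Xi)\big),\qquad\text{where}\quad\Xi=-\sum_{(t,x)\in\omega^+}\log p_n(x).
\]
If in addition $\lambda$ is real, then $0\le G(\lambda)\le1$. We apply Lemma~\ref{lem:bern} in each of the two variables, on discs of radius $c/\log L$ centred at points of $\cp$, and find
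\[
\sup_{\cp}|\nabla G|\le Cd\,(\log L+\Xi)\log L .
\]
For $\lambda\in\cp$ we have $\E_\lambda[\Xi]\le T\gamma_n(\alpha)/\theta\le C\log L$. The first term on the right of \eqref{eq:split} is therefore at most $C|\lambda-\lambda'|\,d(\log L)^2$. This also bounds the second term, and \eqref{eq:d} completes the proof.
\end{proof}

It remains to prove the estimate on $\cj_\lambda$. This is where the sector inequality is used.

\begin{lem}\label{lem:diss}
There exist $c,C>0$ such that, for large $L$, for all $\lambda\in\C^2$ within distance $c/\log L$ of $\cp$ and all $f\in L^2(\R^d)$,
\[
\re\langle\cj_\lambda f,f\rangle\le Cd\,\|f\|^2 .
\]
\end{lem}

\begin{proof}
Let $\|f\|=1$, and let $\lambda_0=(\alpha_0,\theta_0)\in\cp$ satisfy $|\lambda-\lambda_0|\le c/\log L$. On $[x_*,x_0]$ we have $|\log((1-x)/x)|\le A\log L$. So for any given $\eta\in(0,1/2]$ we can choose $c$, independently of $L$, such that
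\begin{equation}\label{eq:ratio}
\big|\nu_\lambda(x)/\nu_{\lambda_0}(x)-1\big|\le\eta,\qquad x\in[x_*,x_0].
\end{equation}

The formula $R(h)f(v)=|\det\tilde h|^{1/2}f(v\tilde h)$ defines a strongly continuous unitary representation of $GL_{|\cs|}(\R)$, and $K_x=(\det\tilde M(x))^{-1/2}R(M(x))$. For $x\le x_0=d^{-1/2}$,
\[
1\le\big(\det\tilde M(x)\big)^{-1/2}\le p_n(x)^{-d/2}\le1+Cdx^2 .
\]
Replacing $K_x$ by $R(M(x))$ in the definition of $\cj_\lambda$ thus changes this operator by at most $Cd\int_0^1x^2\nu_{\lambda_0}(x)dx\le Cd$ in norm. By \eqref{eq:form} and \eqref{eq:ratio},
\[
\re\langle\cj_\lambda f,f\rangle\le Cd+\int_{x_*}^{x_0}\Big(-\frac14\rho(M(x))^2+\eta\,|\iota(M(x))|\Big)\nu_{\lambda_0}(x)\,dx .
\]
On $(0,1/2]$, the function $\nu_{\lambda_0}(x)$ lies between two constant multiples of $x^{-1-\alpha_0}$. Theorem~\ref{th:sector} therefore gives
\[
\int_{x_*}^{x_0}|\iota(M(x))|\,\nu_{\lambda_0}(x)\,dx\le C_1\int_{x_*}^{x_0}\rho(M(x))^2\,\nu_{\lambda_0}(x)\,dx+C_1x_0^{-2}.
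\]
The constant $C_1\ge1$ depends only on $n$ and $\cp$: the curve $M$ does not depend on $L$, and the theorem is uniform in the representation. We take $\eta=1/(4C_1)$. The terms in $\rho^2$ then cancel, and $x_0^{-2}=d$.
\end{proof}

\begin{rem}\label{rem:diploid}
In the diploid model (see \cite{BBE}, \cite{Koskela}), the participants in an event are distributed uniformly among four parental gene copies, and each of the four groups merges. The matrix $M(x)$ still has the two properties listed in the proof, and the rate at which a pair merges changes only by a constant factor. So Theorem~\ref{th:main} and Corollary~\ref{cor:lower} hold for this model, with the same proof.

They also hold for finite sites or infinite alleles, provided that mutations fall on the branches at rate $\theta$, and that the ancestral type and the effects of the mutations are drawn from fixed laws. Indeed, the data are then again obtained from $Y(\infty)$ by a randomization which depends neither on $\omega$ nor on $\lambda$.
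\end{rem}

\end{document}
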